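\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\di}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lin}[1]{[\![#1]\!]}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\uth}{\underline{\theta}}

\title{Minimal boundary action for gravitational null initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real action on a null hypersurface is constructed, whose field equations contain the entire pull-back of the vacuum Einstein equations. It exists for every cosmological constant, zero included, and in every spacetime dimension from four up. The conformal metric of the cross-sections enters as an external source. In four dimensions there are twelve edge fields per null generator: seven corner data and five momenta. The transversal shear needs no momentum, because it has a chiral kinetic term. It is then proved that twelve is optimal among all local actions with this source and a non-degenerate phase space. In higher dimensions, rotational symmetry forces all corner data to be doubled, and this bound is attained too. The paper ends with a closed formula for the transition amplitudes of the four-dimensional theory.
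\end{abstract}

\tableofcontents

\section{Introduction}

Null hypersurfaces have become a common starting point for the study of gravitational subsystems. Their cross-sections carry charges and edge modes \cite{DF,HF}, and their radiative data are free \cite{Sachs,Reisenberger}. Most recently, the kinematical Poisson structure of a null segment has been worked out \cite{CFL}, and several quantisations have been proposed \cite{CK,Chandrasekaran,TW}. In these approaches the radiation is dynamical, and the Einstein equations constrain the phase space.

Wieland \cite{Wieland} proposed a complementary description. The radiation is an external source, and the constraints are the equations of motion of a field theory on the hypersurface. He found such a theory in four dimensions. Its action is complex and has the cosmological constant $\Lambda$ in a denominator. It contains two copies of an $SL(2,\mathbb{C})$ connection and several multiplier fields. Its transition amplitudes were proposed, but not computed. Two questions remain. Are the restrictions on $\Lambda$ and on the dimension necessary? And how much of the doubling is unavoidable?

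This paper addresses both. In four dimensions, the action that we find has the schematic form
\begin{equation}
S=\int\di u\,\Big[P\cdot\big(y'-f(y)\big)+\tfrac12\epsilon(s,s')-\epsilon\big(s,J(y)\big)\Big].
\end{equation}
Here $y$ collects the area, the two expansions and the H\'aj\'\i\v{c}ek one-form, $s$ is the transversal shear, and $\epsilon$ is an antisymmetric pairing. The results are as follows.
\begin{enumerate}
\item For every real $\Lambda$ and every dimension $d+2\geq4$ there is a real boundary action with a non-degenerate phase space. Its field equations can be integrated along the whole hypersurface. In four dimensions it has twelve edge fields.
\item In four dimensions, every regular local action has at least twelve edge fields. Regularity is defined in section~\ref{sec:regular}. The extra fields may be of any kind, and the Lagrangian of any order.
\item In higher dimensions, a regular action with rotational symmetry has at least twice as many edge fields as there are corner data. Our action attains this number.
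\item The boundary amplitudes proposed in \cite{Wieland} can be computed exactly for the twelve-field theory.
\end{enumerate}
The second statement is the main result.

Several ingredients are classical. Making an equation variational by adding its adjoint goes back to Bateman \cite{Bateman}, and is called the Hamiltonian extension in control theory \cite{CvdS}. The chiral term has the form familiar from Chern--Simons mechanics \cite{DJT}. The lower bound uses the Lie algebra of a control system \cite{SJ} and the elementary rank inequality for symplectic realisations \cite{Weinstein}. On the gravitational side, the Raychaudhuri and Damour equations are known as Carrollian conservation laws \cite{FJ}. Bulk Lagrangians adapted to a null foliation \cite{Torre,KT} also yield the constraints, but they obtain the equation for the transversal shear by varying the conformal metric, which is not allowed here. To our knowledge, neither the twelve-field action nor a lower bound of this kind has appeared before.

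The argument has four parts. Section~\ref{sec2} writes the constraints as a triangular system. Section~\ref{sec3} constructs the action, section~\ref{sec4} proves the lower bound, and section~\ref{sec5} computes the amplitudes.

Our conventions are these. The signature is $(-+\dots+)$. The hypersurface is $\mathcal{N}=[0,1]\times\mathcal{S}$, where $\mathcal{S}$ is closed, oriented and of dimension $d\geq2$. The coordinate $u\in[0,1]$ runs along the null generators, and a prime denotes $\partial_u$. Indices $a,b,\dots$ are tangent to $\mathcal{S}$, and $\mu,\nu,\dots$ refer to spacetime. The symbol $\oint$ is the integral over $\mathcal{S}$ with a fixed fiducial volume element. All fields are smooth.

\section{Corner data on a null surface}\label{sec2}

\subsection{Metric, null normals, extrinsic curvature}

The metric of the cross-sections $u=\mathrm{const}$ splits as
\begin{equation}
q_{ab}=\Omega^{2/d}\gamma_{ab},\qquad\Omega=\E^{\phi},
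\end{equation}
where $\gamma_{ab}$ has the fiducial volume element for all $u$. Let $\ell=\partial_u$, and let $k$ be the other null normal of the cross-sections, with $\ell\cdot k=-1$. Expansion, shear and second fundamental form of $\ell$ are
\begin{equation}
\theta=\phi',\qquad\sigma^a{}_b=\tfrac12\gamma^{ac}\gamma'_{cb},\qquad\chi^a{}_b=\sigma^a{}_b+\tfrac1d\theta\,\delta^a_b.
\end{equation}
The non-affinity $\kappa$, the H\'aj\'\i\v{c}ek one-form $\omega_a$ and the transversal second fundamental form are defined by
\begin{equation}
\nabla_\ell\ell=\kappa\ell,\qquad\omega_a=-k_\mu\nabla_a\ell^\mu,\qquad\uchi_{ab}=\nabla_ak_b .
\end{equation}
We write $\uth$ and $\underline{\sigma}$ for the trace and the tracefree part of $\uchi^a{}_b$. The covariant derivative and Ricci tensor of $q$ are $D_a$ and $\mathcal{R}_{ab}$.

An endomorphism $t^a{}_b$ is transported along the generators by
\begin{equation}
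\nabla_ut=t'+[\sigma,t].
\end{equation}
This is the derivative of its components in a $\gamma$-orthonormal frame $e$ that satisfies $e'=-\sigma e$. We call such a frame parallel.

\subsection{The constraints as a triangular system}

The pull-back of the spacetime Ricci tensor to $\mathcal{N}$ is given by the standard identities
\begin{subequations}\label{ricci}
\begin{align}
R_{\ell\ell}&=-\theta'+\kappa\theta-\tfrac1d\theta^2-\tr\sigma^2,\\
R_{\ell a}&=\omega_a'+\theta\omega_a-D_a\big(\kappa+\tfrac{d-1}{d}\theta\big)+D_b\sigma^b{}_a,\\
\tfrac12R^a{}_b&=\nabla_u\uchi^a{}_b+\big(\kappa+\tfrac12\theta\big)\uchi^a{}_b+\tfrac12\uth\,\chi^a{}_b-K^a{}_b,
\end{align}
\end{subequations}
where
\begin{equation}
K_{ab}=D_{(a}\omega_{b)}+\omega_a\omega_b-\tfrac12\mathcal{R}_{ab}.
\end{equation}
See \cite{GJ} for four dimensions, and \cite{MSP,MM} for any dimension, in other conventions.

We use the gauge $\kappa=\theta/d$, which for $d=2$ is the gauge of \cite{Wieland}. It can be reached on any caustic-free segment: if $\lambda$ is an affine parameter, take $\ell=\Omega^{1/d}\partial_\lambda$. Next, we introduce the rescaled variables
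\begin{equation}
p_a=\Omega\,\omega_a,\qquad m=\Omega^{1+1/d}\,\uth,\qquad s^a{}_b=\Omega^{1/2+1/d}\,\underline{\sigma}^a{}_b .
\end{equation}
By \eqref{ricci}, the pull-back of $R_{\mu\nu}=\frac{2\Lambda}{d}g_{\mu\nu}$, together with the definition of $\theta$, becomes
\begin{subequations}\label{system}
\begin{align}
\theta'&=-\tr\sigma^2,\label{eqtheta}\\
\phi'&=\theta,\label{eqphi}\\
p_a'&=\Omega\big(\partial_a\theta-D_b\sigma^b{}_a\big),\\
m'&=\Omega^{1+1/d}\big(\tr K+\Lambda\big),\label{eqm}\\
\nabla_us&=J:=-\tfrac12\Omega^{-1/2}m\,\sigma+\Omega^{1/2+1/d}K^{\mathrm{TF}}.\label{eqs}
\end{align}
\end{subequations}
Here $K$ is read as the endomorphism $K^a{}_b$, and TF denotes its tracefree part. For $d=2$ this is the independent content of the constraint and evolution equations of \cite{Wieland}, whose other equations define components of the Weyl tensor.

We call $X=(\theta,\phi,p,m,s)$ the \emph{corner data}. Their number of components is
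\begin{equation}
n=2+d+w,\qquad w=\tfrac12d(d+1),
\end{equation}
where $w$ counts the components of $(m,s)$. In four dimensions, $w=3$ and $n=7$. We put $y=(\theta,\phi,p,m)$ and abbreviate \eqref{eqtheta}--\eqref{eqm} as $y'=f(y)$.

Notice that each right-hand side in \eqref{system} contains only $\gamma$ and variables from earlier lines. The system is therefore solved by successive quadratures.

\section{Boundary action and field equations}\label{sec3}

\subsection{Which data are sources?}

Following \cite{Sachs,Wieland}, we hold the conformal class of $q_{ab}$ fixed on all of $\mathcal{N}$. It is represented by $\gamma_{ab}$, so that $\delta\gamma_{ab}=0=\delta\sigma$. All corner data are varied. In particular, equation \eqref{eqs} has to follow without a variation of $\gamma$.

\subsection{Multiplier term}

For $y$ we introduce momenta $P=(P_\theta,P_\phi,P^a,P_m)$ and the Lagrangian $P\cdot(y'-f)$. The momentum $P_\phi$ imposes the definition of the expansion. The others are the components of a spacetime vector field along $\mathcal{N}$,
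\begin{equation}
\xi=-\Omega^{-1}P_\theta\,\ell+P^a\partial_a+\Omega^{1/d}P_m\,k .
\end{equation}
Indeed, $G_{\mu\nu}\ell^\mu k^\nu=\frac12q^{ab}R_{ab}$, and so \eqref{ricci} gives, for $\theta=\phi'$,
\begin{equation}
P\cdot(y'-f)=\Omega\,(G_{\mu\nu}+\Lambda g_{\mu\nu})\,\ell^\mu\xi^\nu .
\end{equation}

The transversal shear can be treated in the same way. With a symmetric tracefree multiplier $Q^a{}_b$, we obtain in any dimension
\begin{equation}\label{Sd}
S_{2n}[y,P,s,Q\,|\,\gamma]=\int\di u\oint\Big[P\cdot(y'-f)+\tr\big(Q(\nabla_us-J)\big)\Big].
\end{equation}
This is Bateman's doubling \cite{Bateman} applied to \eqref{system}. It has $2n$ fields.

\subsection{Chiral term}

For $d=2$, the field $Q$ can be avoided. The source defines a complex structure $j^a{}_b$, the rotation by a right angle, and $\nabla_uj=0$. If $t$ is symmetric and tracefree, then so is $jt$. The pairing
\begin{equation}
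\epsilon(s,t)=\oint\tr(s\,j\,t)
\end{equation}
of such tensors is antisymmetric, non-degenerate and preserved by $\nabla_u$. We use it as a symplectic form for $s$, and define
\begin{equation}\label{S12}
S_{12}[y,P,s\,|\,\gamma]=\int\di u\oint\Big[P\cdot(y'-f)+\tr\Big(s\,j\big(\tfrac12\nabla_us-J\big)\Big)\Big].
\end{equation}
This action is real and affine in $\Lambda$. It has $5+5+2=12$ fields.

\subsection{Field equations}

The variation of $P$ in \eqref{S12} gives $y'=f$. Since $J$ does not depend on $s$, the variation of $s$ is
\begin{equation}
\delta_sS_{12}=\int\di u\;\epsilon(\delta s,\nabla_us-J)+\tfrac12\epsilon(s,\delta s)\Big|_{u=0}^{u=1},
\end{equation}
which gives \eqref{eqs}. Finally, the variation of $y$ gives $P'=-\delta H/\delta y$, where
\begin{equation}\label{Ham}
H=\oint P\cdot f+\epsilon(s,J).
\end{equation}
With $L^{ab}=\Omega^{1/2}P_m\,q^{ab}+(sj)^{ab}$, these equations read
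\begin{equation}\label{Peqs}
\begin{aligned}
P_m'&=\tfrac12\Omega^{-1/2}\tr(sj\sigma),&\qquad (P^b)'&=D_aL^{ab}-2\omega_aL^{ab},\\
P_\phi'&=-\delta H/\delta\phi,&P_\theta'&=-P_\phi+\Omega\,D_aP^a .
\end{aligned}
\end{equation}
The derivative $\delta H/\delta\phi$ contains neither $P_\phi$ nor $P_\theta$, because the right-hand sides of \eqref{eqtheta} and \eqref{eqphi} do not depend on $\phi$. The equations \eqref{Peqs} therefore impose no condition on the corner data. They determine $P_m$, $P^a$, $P_\phi$ and $P_\theta$, in this order, by quadratures.

The same reasoning applies to \eqref{Sd}. There the variation of $s$ gives $\nabla_uQ=0$, and $Q$ replaces $sj$ in the Hamiltonian. The symplectic potentials are
\begin{equation}\label{Theta}
\Theta_{12}=\oint P\cdot\delta y+\tfrac12\epsilon(s,\delta s),\qquad
\Theta_{2n}=\oint\big[P\cdot\delta y+\tr(Q\,\delta s)\big],
\end{equation}
and both symplectic forms are non-degenerate.

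To summarise: \emph{for every real $\Lambda$, every source and all initial values on one cross-section, the field equations of \eqref{Sd} and \eqref{S12} have a unique solution on all of $\mathcal{N}$. Its corner data solve the constraints \eqref{system}. Conversely, every solution of \eqref{system} arises in this way, with arbitrary initial momenta.}

\section{How many edge fields are needed?}\label{sec4}

The extra fields could be an artefact of our construction. We now show that they are not. The idea is that the shear is an arbitrary function of $u$, which can change the Poisson brackets of the corner data while leaving the data themselves unchanged. In a local theory, every such change must be recorded in the extra fields.

\subsection{Regular boundary theories}\label{sec:regular}

Choose coordinates $x^a$ in which the fiducial volume element is $\di^dx$. We call a function \emph{local} if it depends smoothly on $u$ and on finitely many derivatives of $\gamma$ and of the fields, but not explicitly on $x^a$.

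Consider a real action with a local Lagrangian, of any order and for any finite set of fields. Its symplectic density $\varpi$ is a local, exact two-form on field space. On pairs of solutions of the linearised equations at fixed source, it satisfies a conservation law \cite{LW}
\begin{equation}\label{conservation}
\partial_u\varpi+\partial_a\varpi^a=0 .
\end{equation}
We call the theory \emph{regular, with $M$ edge fields}, if three conditions hold.
\begin{itemize}
\item[(R1)] All fields are local functions of $M$ real functions $z$, and the field equations are equivalent to a system $z'=F(z)$ with $F$ local.
\item[(R2)] The corner data are local functions $X(z)$, and \eqref{system} follows from $z'=F$.
\item[(R3)] If the cross-section is taken to be a torus, there are an $x$-independent source and an $x$-independent configuration $z_*$ with $\omega_a=0$, at which $\oint\varpi$ is non-degenerate and $\delta z\mapsto\delta X$ is onto.
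\end{itemize}
The local functions in (R1) and (R2) contain no $u$-derivatives of $z$. The field equations and \eqref{system} are required to hold identically once $z'=F$ is substituted, for all nearby sources.

Thus $M$ counts the Cauchy data after gauge fixing. A local Lagrangian is the same expression on every cross-section, so it can be tested on a torus. Some condition like (R3) is needed to make the question meaningful: any equation $\mathcal{E}=0$ follows from the Lagrangian $\lambda|\mathcal{E}|^2$, whose symplectic form vanishes on shell. We do not assume that the brackets are ultralocal, or that the extra fields enter linearly. Both \eqref{Sd} and \eqref{S12} are regular.

\subsection{Transport of the brackets}

Take an $x$-independent source and an $x$-independent solution $z(u)$ near $z_*$. Perturb it by plane waves $\delta z=a(u)\E^{\I\zeta\cdot x}$ with real $\zeta_a$. By locality,
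\begin{equation}
a'=F_\zeta a,\qquad\delta X=T_\zeta a\,\E^{\I\zeta\cdot x},\qquad\varpi(\overline{\delta_1z},\delta_2z)=a_1^\dagger\varpi_\zeta a_2,
\end{equation}
where the matrices are polynomial in $\zeta$, and $\varpi_\zeta$ is anti-hermitian. On the torus, different Fourier modes decouple. Condition (R3) therefore implies that $T_0$ is onto and $\varpi_0$ is invertible. Since $\varpi_0$ is real and antisymmetric, \emph{$M$ is even}.

For small $\zeta$, define the $n\times n$ matrix
\begin{equation}
\Pi_\zeta=T_\zeta\,\varpi_\zeta^{-1}\,T_\zeta^\dagger .
\end{equation}
Up to an overall sign, its entries are the Poisson brackets of the corner data. The real antisymmetric matrix $\Pi_0$ is the restriction of a non-degenerate form on an $M$-dimensional space to an $n$-dimensional subspace. Its kernel lies in the orthogonal complement of that subspace, which has dimension $M-n$. Hence
\begin{equation}\label{rankbound}
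M\geq2n-\rank\Pi_0 .
\end{equation}

Next, write the linearisation of \eqref{system} as $\delta X'=A_\zeta\delta X$. Condition (R2) gives $T_\zeta'+T_\zeta F_\zeta=A_\zeta T_\zeta$. On the pair $(\overline{\delta_1z},\delta_2z)$ the current $\varpi^a$ is independent of $x$, so \eqref{conservation} gives $\varpi_\zeta'+F_\zeta^\dagger\varpi_\zeta+\varpi_\zeta F_\zeta=0$. Together these yield
\begin{equation}\label{transport}
\Pi_\zeta'=A_\zeta\Pi_\zeta+\Pi_\zeta A_\zeta^\dagger .
\end{equation}
This equation makes no reference to the unknown action.

We need $A_\zeta$ explicitly. Describe the source by a parallel frame $e(u)\in SL(d,\R)$,
\begin{equation}
\gamma^{-1}=ee^T,\qquad e'=-e\Sigma,\qquad\sigma=e\Sigma e^{-1},
\end{equation}
where $\Sigma(u)$ is an arbitrary symmetric tracefree matrix. From now on, $s$ denotes the matrix of frame components. For a covector we write $\hat\zeta=e^T\zeta$. Since $p'=0$ on $x$-independent solutions, we may restrict to $p=0$. The background then obeys
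\begin{equation}\label{background}
\theta'=-\tr\Sigma^2,\quad\phi'=\theta,\quad m'=\Lambda\Omega^{1+1/d},\quad s'=-\tfrac12\Omega^{-1/2}m\Sigma .
\end{equation}
For an $x$-independent source we have $D_b\sigma^b{}_a=\sigma^b{}_a\partial_b\phi$ and
\[
\delta\mathcal{R}_{ab}=\tfrac1d\big((d-2)\zeta_a\zeta_b+\gamma_{ab}|\hat\zeta|^2\big)\delta\phi .
\]
The linearised equations are therefore $\delta\theta'=0$, $\delta\phi'=\delta\theta$ and
\begin{subequations}\label{linear}
\begin{align}
\delta p_a'&=\I\Omega\,\big(\zeta_a\delta\theta-\zeta_b\sigma^b{}_a\delta\phi\big),\\
\delta m'&=\I\Omega^{-\frac1d}\,\hat\zeta\cdot\delta\hat p-\tfrac{d-1}{d}\Omega^{1-\frac1d}|\hat\zeta|^2\delta\phi+\tfrac{d+1}{d}\Lambda\Omega^{1+\frac1d}\delta\phi,\\
\delta s'&=\Big[\I\Omega^{-\frac12-\frac1d}\,\hat\zeta\otimes\delta\hat p-\tfrac{d-2}{2d}\Omega^{\frac12-\frac1d}\,\hat\zeta\otimes\hat\zeta\,\delta\phi\Big]^{\mathrm{STF}}-\tfrac12\Omega^{-\frac12}\Sigma\big(\delta m-\tfrac12m\,\delta\phi\big),
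\end{align}
\end{subequations}
where STF is the symmetric tracefree part. The coefficients do not contain $\theta$. They are affine in $\Sigma$, and we write $A_\zeta=A^0+A^\Sigma$ for the constant and the linear part.

\subsection{The Lie algebra generated by the shear}

Choose $N$ so large that $F$, $X$ and $\varpi$ depend on $u$ and the source only through
\[
b=(u,e,\Sigma,\Sigma',\dots,\Sigma^{(N)}).
\]
Let $\mathcal{M}$ be the space of pairs $(b,z)$ near the reference configuration with $z$ constant and $p=0$. It is a manifold, because $T_0$ is onto. Let $\mathcal{P}$ be the space of triples $(b,X,\Pi)$ with $p=0$, where $\Pi$ is the second-order Taylor polynomial at $\zeta=0$ of an anti-hermitian matrix function. The theory defines a smooth map $\mathcal{M}\to\mathcal{P}$.

Let $\mathfrak{L}$ be the set of vector fields on $\mathcal{P}$ that are related by this map to some vector field on $\mathcal{M}$, which we call a lift. The set $\mathfrak{L}$ is closed under Lie brackets and under linear combinations with smooth coefficients. Call a vector \emph{vertical} if it has no component along $b$ or $X$. The lift of a vertical vector keeps $b$ fixed and lies in $\ker T_0$. Consequently,
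\begin{equation}\label{orbitbound}
\text{at any point in the image of $\mathcal{M}$, the vertical vectors in $\mathfrak{L}$ span at most $M-n$ dimensions.}
\end{equation}

We now produce elements of $\mathfrak{L}$ in three steps. For a matrix $A$ that is polynomial in $\zeta$, let $\lin{A}$ be the vertical vector field $\delta\Pi=A\Pi+\Pi A^\dagger$, truncated at second order. If $A$ and $B$ depend only on $b$ and $X$, the bracket of $\lin{A}$ and $\lin{B}$ is $\lin{[A,B]}$, up to sign.

\paragraph{Separating the powers of the shear.}
By \eqref{transport} and \eqref{background}, the evolution on $\mathcal{M}$ is a lift of $V+\Sigma^{(N+1)}\cdot\partial/\partial\Sigma^{(N)}$, where
\begin{subequations}
\begin{align}
V&=Y_0+Y_\Sigma-(\tr\Sigma^2)\,\partial_\theta+\sum_{r<N}\Sigma^{(r+1)}\cdot\frac{\partial}{\partial\Sigma^{(r)}},\\
Y_0&=\partial_u+\theta\,\partial_\phi+\Lambda\Omega^{1+1/d}\partial_m+\lin{A^0},\\
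Y_C&=H_C-\tfrac12\Omega^{-1/2}m\,C\cdot\partial_s+\lin{A^C}.
\end{align}
\end{subequations}
Here $C$ is a symmetric tracefree matrix, and $H_C$ is the vector field $\delta e=-eC$.

Since $\Sigma^{(N+1)}$ is arbitrary, both $V$ and $\partial/\partial\Sigma^{(N)}$ lie in $\mathfrak{L}$. Repeated brackets with $V$ give all $\partial/\partial\Sigma^{(r)}$, so the last sum in $V$ can be subtracted. What remains is a quadratic polynomial in $\Sigma$. Brackets with $\partial/\partial\Sigma$ separate its coefficients. Thus $\partial_\theta$, $Y_0$ and $Y_C$ lie in $\mathfrak{L}$, for every constant $C$.

\paragraph{Separating the powers of the area.}
We also have $[\partial_\theta,Y_0]=\partial_\phi\in\mathfrak{L}$. Both $Y_0$ and $Y_C$ are finite sums of terms $\Omega^\alpha Z_\alpha$, with $Z_\alpha$ independent of $\phi$. These terms are eigenvectors of the bracket with $\partial_\phi$, with eigenvalue $\alpha$. Each $Z_\alpha$ therefore lies in $\mathfrak{L}$.

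The exponents in $Y_C$ are $0$, $1$ and $-\frac12$. The exponents in $Y_0$ are
\[
0,\quad1,\quad1-\tfrac1d,\quad1+\tfrac1d,\quad\tfrac12-\tfrac1d,\quad-\tfrac1d,\quad-\tfrac12-\tfrac1d .
\]
For $d\geq2$, each of $1$, $-\frac1d$ and $-\frac12-\frac1d$ occurs only once in this list. The exponent $0$ in $Y_C$ gives $H_C\in\mathfrak{L}$. The exponent $1$ in $Y_0$ and in $Y_C$ gives $\lin{E},\lin{E_C}\in\mathfrak{L}$, where $E\,\delta X$ and $E_C\,\delta X$ have only the $p$-components
\begin{equation}
(E\,\delta X)_a=\I\zeta_a\,\delta\theta,\qquad(E_C\,\delta X)_a=-\I\zeta_b\,(eCe^{-1})^b{}_a\,\delta\phi .
\end{equation}

To describe the two negative exponents in $Y_0$, let $W\subset\R^n$ be the subspace of the $(m,s)$-directions. Let $\tau_0$ be the unit matrix, and let $\tau_1,\dots,\tau_{w-1}$ be an orthonormal basis of the symmetric tracefree matrices. Let $t_0\in W$ be the $m$-direction, and let $t_i$, for $i\geq1$, be the direction $s=\tau_i$. For a family $B=(B_0,\dots,B_{w-1})$ of symmetric tensors $B_i^{ab}$, define
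\begin{equation}\label{Ndef}
\begin{gathered}
N^p_B\,\delta X=\I\sum_iB_i(\zeta,\delta p)\,t_i,\\
N^\theta_B\,\delta X=\sum_iB_i(\zeta,\zeta)\,\delta\theta\;t_i,\qquad
N^\phi_B\,\delta X=\sum_iB_i(\zeta,\zeta)\,\delta\phi\;t_i .
\end{gathered}
\end{equation}
By \eqref{linear}, the coefficients of the two negative powers add up to $\lin{N^p_B}$ with $B_i=e\tau_ie^T$.

\paragraph{Moving the frame.}
The bracket with $H_C$ replaces each $\tau_i$ by $-(C\tau_i+\tau_iC)$. The matrices $C$ generate $\mathfrak{sl}(d,\R)$, and this algebra acts absolutely irreducibly on symmetric matrices. By Burnside's theorem, the maps $\tau\mapsto C\tau+\tau C$ and the identity generate the full algebra of linear maps on symmetric matrices. Since the $\tau_i$ form a basis, we obtain $B_i=e\beta_ie^T$ for arbitrary symmetric matrices $\beta_i$. Taking $e$-dependent combinations, we find $\lin{N^p_B}\in\mathfrak{L}$ for every $B$.

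The products $EN^p_B$ and $E_CN^p_B$ vanish. Hence $[N^p_B,E]=-N^\theta_B$. Similarly, $[N^p_B,E_C]$ has the form $N^\phi$, with the quadratic forms $\hat\zeta^TC\beta_i\hat\zeta$. The choice $\beta_i=\tau_0$ gives every tracefree form, and $\beta_i=C\neq0$ gives a form with non-zero trace. The $\beta_i$ can be chosen independently, so these commutators span all $N^\phi_B$. We conclude that
\begin{equation}\label{generators}
\lin{N^p_B},\ \lin{N^\theta_B},\ \lin{N^\phi_B}\in\mathfrak{L}\qquad\text{for every }B .
\end{equation}

\subsection{Counting}\label{sec:counting}

Fix a point of $\mathcal{M}$. Let $r_\theta$, $r_\phi$ and $r_a$ be the rows of $\Pi_0$ that belong to $\theta$, $\phi$ and $p_a$. They are vectors in $\R^n$. We claim that
\begin{equation}\label{dichotomy}
M\geq n+dw,\qquad\text{unless}\qquad r_\theta=r_\phi=r_a=0 .
\end{equation}
We use the products $t\odot r=t\otimes r+r\otimes t$ and $t\wedge r=t\otimes r-r\otimes t$.

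Suppose first that $r_\theta\neq0$. The term of second order in $\zeta$ in $\lin{N^\theta_B}$ is
\begin{equation}
\sum_iB_i(\zeta,\zeta)\;t_i\wedge r_\theta .
\end{equation}
The map $t\mapsto t\wedge r_\theta$ has rank at least $w-1$ on $W$, and the quadratic forms make up a space of dimension $w$. These vectors therefore span at least $w(w-1)\geq dw$ dimensions. The case $r_\phi\neq0$ is identical.

Suppose next that $r=\nu^ar_a\neq0$ for some vector $\nu$. The term of first order in $\zeta$ in $\lin{N^p_B}$ is
\begin{equation}\label{firstorder}
\I\sum_i\zeta_aB_i^{ab}\;t_i\odot r_b .
\end{equation}
Restrict to $B_i^{ab}=c_i^a\nu^b+\nu^ac_i^b$, where the vectors $c_i$ provide $dw$ parameters. Assume that \eqref{firstorder} vanishes for all $\zeta$. For $\zeta\cdot\nu=0$, it reduces to $\I\sum_i(\zeta\cdot c_i)\,t_i\odot r$. A symmetric product of non-zero vectors is non-zero, so $\zeta\cdot c_i=0$ for all such $\zeta$. Thus $c_i=\lambda_i\nu$. For $\zeta\cdot\nu\neq0$ we then get $\sum_i\lambda_it_i\odot r=0$, so all $\lambda_i$ vanish. The vectors \eqref{firstorder} therefore span at least $dw$ dimensions.

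In both cases, \eqref{orbitbound} and \eqref{generators} give $M-n\geq dw$. This proves \eqref{dichotomy}.

For $d\geq2$ we have $(d-1)w\geq d+1$, which is the same as $n+dw\geq2n-1$. Since $M$ is even, $M<2n$ implies $M<n+dw$. By \eqref{dichotomy},
\begin{equation}\label{support}
M<2n\quad\Longrightarrow\quad\Pi_0\in\textstyle\bigwedge^2W\ \text{ at every point of }\mathcal{M}.
\end{equation}
In that case $\rank\Pi_0\leq2\lfloor w/2\rfloor$. With \eqref{rankbound}, every regular theory satisfies
\begin{equation}\label{general}
M\geq2n-2\lfloor w/2\rfloor .
\end{equation}
For $d=2$, the right-hand side is $14-2=12$.

A symmetry improves the bound. Let $G=SO(d)$ for $d\geq3$, and $G=O(2)$ for $d=2$. We call a regular theory \emph{isotropic} if its action is $G$-invariant, the map $X(z)$ is equivariant, and the source and the configuration $z_*$ in (R3) can be chosen $G$-invariant. Then $\Pi_0$ is $G$-invariant at $z_*$.

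Now $W$ is the sum of a scalar and the symmetric tracefree matrices. The latter form a non-trivial, absolutely irreducible representation of $G$, whose invariant bilinear forms are all symmetric. Thus $\bigwedge^2W$ has no non-zero invariant element. If $M<2n$, then \eqref{support} gives $\Pi_0=0$, in contradiction with \eqref{rankbound}. An isotropic theory therefore has $M\geq2n$. The action \eqref{Sd} is isotropic, with $p$, $s$, $P$ and $Q$ zero at $z_*$.

\subsection{The chiral bracket is forced}

Finally, let $d=2$ and $M=12$, and assume that $m=s=0$ at $z_*$. By \eqref{support},
\begin{equation}
\Pi_0=t_0\wedge v+c\;t_1\wedge t_2,\qquad v\in\operatorname{span}(t_1,t_2).
\end{equation}
We show that $v=0$ at $z_*$.

At fixed $b$, the constant configurations form a symplectic manifold with form $\varpi_0$. On $p=0$, the four functions $\theta,\phi,p_1,p_2$ Poisson commute with all corner data. Their Hamiltonian vector fields are therefore four independent vectors in the five-dimensional space $\ker T_0$. Moreover, the Hamiltonian vector fields of all corner data are tangent to $p=0$. The Jacobi identity then shows that the four functions also commute with the entries of $\Pi_0$ on $p=0$. Hence the derivative of $\Pi_0$ along $\ker T_0$ has rank at most one.

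On the other hand, $\mathfrak{L}$ contains the coefficient of $\Omega^{-1/2}$ in $Y_C$. At $m=0$ it is vertical, and it changes $\Pi_0$ by a non-zero multiple of $C\wedge v$. If $v\neq0$, this produces the direction $t_1\wedge t_2$.

There is a second element. Rotating $e$ and the matrices $\Sigma^{(r)}$ together leaves $\gamma$ unchanged. At fixed $z$, it rotates $s$ and the $s$-indices of $\Pi$. The corresponding vector field lies in $\mathfrak{L}$. Its components along $b$ can be subtracted, using $[H_C,H_{C'}]$ and $\partial/\partial\Sigma^{(r)}$. The remainder is vertical at $s=0$, and changes $\Pi_0$ by $t_0\wedge\tilde v$, where $\tilde v$ is the infinitesimal rotation of $v$.

For $v\neq0$ these two changes are independent, which contradicts the bound on the rank. Thus $v=0$, and \eqref{rankbound} gives $c\neq0$. We collect the results of this section.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\Lambda$ be any real number, and consider a regular boundary theory for the constraints \eqref{system}, with source $\gamma$ and $M$ edge fields.}
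\begin{enumerate}
\item[(i)] \emph{In four spacetime dimensions, $M\geq12$. The action \eqref{S12} attains this bound.}
\item[(ii)] \emph{If $M=12$ in four dimensions and $\uchi=0$ at $z_*$, then the only non-zero bracket at $z_*$ between the constant modes of the corner data is the one between the two components of the transversal shear.}
\item[(iii)] \emph{In any dimension $d+2\geq4$, the bound \eqref{general} holds. In particular, the corner data alone never suffice.}
\item[(iv)] \emph{If the theory is isotropic, then $M\geq2n=d^2+3d+4$. The action \eqref{Sd} attains this bound.}
\end{enumerate}

\section{Edge states and transition amplitudes}\label{sec5}

\subsection{On-shell action}

We return to the theory \eqref{S12}, and identify tensors at different $u$ by parallel transport. Let $y(u)$ solve $y'=f$ with $y(u_0)=y_0$, and put $J(u)=J(y(u))$. At $u=u_1$ we have
\begin{equation}
y_1=y(u_1),\qquad s_1=s_0+I,\qquad I=\int_{u_0}^{u_1}\di u\,J(u).
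\end{equation}
The map $y_0\mapsto y_1$ is a bijection of the space of smooth data. On shell, the multiplier term in \eqref{S12} vanishes and the chiral term equals $\frac12\epsilon(J,s)$. The action between the two cross-sections is therefore
\begin{equation}\label{onshell}
S_{10}=\tfrac12\epsilon(I,s_0)+\Phi,\qquad\Phi=\tfrac12\int_{u_0}^{u_1}\di u\int_{u_0}^{u}\di v\;\epsilon\big(J(u),J(v)\big).
\end{equation}
It is obtained from the source and from $(y_0,s_0)$ by quadratures. It generates the evolution in the sense that $\delta S_{10}=\Theta_{12}|_{u_1}-\Theta_{12}|_{u_0}$.

\subsection{Amplitudes and gluing}

To quantise, we have to choose a representation. For $y$ we take the polymer representation familiar from loop gravity \cite{AFW}. Smooth configurations $y$ label an orthonormal basis, and the momenta exist only through the point transformations that they generate.

For $s$ we take the Fock representation defined by $j$ and the norm $\|s\|^2=\oint\tr s^2$. Its Weyl operators $\mathsf{D}(a)=\exp(-\frac{\I}{\hbar}\epsilon(\hat s,a))$ satisfy
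\begin{equation}\label{Weyl}
\mathsf{D}(a)\mathsf{D}(a')=\E^{\frac{\I}{2\hbar}\epsilon(a,a')}\,\mathsf{D}(a+a'),\qquad\langle0|\mathsf{D}(a)|0\rangle=\E^{-\frac{1}{4\hbar}\|a\|^2}.
\end{equation}
The edge states $|y,s\rangle=|y\rangle\otimes\mathsf{D}(s)|0\rangle$ span a dense subspace.

The first term of the Hamiltonian \eqref{Ham} generates the point transformation $y_0\mapsto y(u)$. Along this trajectory, the second term is linear in $\hat s$, with a numerical coefficient $J(u)$. This is the forced oscillator \cite{Glauber}. By \eqref{Weyl}, its time-ordered exponential is $\E^{\I\Phi/\hbar}\mathsf{D}(I)$. We thus define
\begin{equation}
U_{10}\big(|y_0\rangle\otimes\psi\big)=|y_1\rangle\otimes\E^{\I\Phi/\hbar}\,\mathsf{D}(I)\,\psi .
\end{equation}
This operator permutes the basis $|y\rangle$ and acts unitarily on each Fock factor, so it is unitary. It satisfies $U_{10}^\dagger\hat yU_{10}=y_1(\hat y)$ and $U_{10}^\dagger\hat sU_{10}=\hat s+I(\hat y)$, where $\hat s$ is understood to be smeared. These are the integrated constraints, now as operator equations.

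Equations \eqref{onshell} and \eqref{Weyl} give $U_{10}|y_0,s_0\rangle=\E^{\I S_{10}/\hbar}|y_1,s_1\rangle$. The amplitudes are therefore
\begin{equation}\label{amplitude}
\langle y,s|U_{10}|y_0,s_0\rangle=\delta_{y,y_1}\exp\Big(\frac{\I}{\hbar}S_{10}-\frac{\I}{2\hbar}\epsilon(s,s_1)-\frac{1}{4\hbar}\|s-s_1\|^2\Big),
\end{equation}
with a Kronecker delta. Because the action is additive along a trajectory, they obey the gluing law $U_{21}U_{10}=U_{20}$ at any intermediate cross-section.

\section{Conclusion}

We have constructed a real boundary action for the null constraint equations, for every cosmological constant and in every dimension from four up. This removes the restrictions of \cite{Wieland} to complex variables, to $\Lambda\neq0$ and to four dimensions. The doubling found there has an unavoidable core. In four dimensions, the seven corner data need at least five further fields in any regular theory. Five are enough, because the transversal shear can serve as its own conjugate. In higher dimensions, rotational symmetry rules out this saving. The amplitudes \eqref{amplitude} are explicit functionals of the radiation that crosses the hypersurface.

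The scope of these results is limited in three ways. First, the bounds refer to the conformal metric as the source, to the gauge $\kappa=\theta/d$ and to regular theories. We do not claim that the gauge-fixed action of \cite{Wieland} is regular, and we have not counted its edge fields. Second, above four dimensions and without isotropy, we have only located the minimum between $2n-2\lfloor w/2\rfloor$ and $2n$. Third, \eqref{amplitude} quantises the boundary theory in one representation, with a classical source. Whether it can be combined with a quantisation of the radiative modes \cite{CK,Chandrasekaran,TW} to give bulk amplitudes is left open.

\end{document}
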